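\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\def\kk{\Bbbk}
\def\g{\mathfrak{g}}
\def\k{\mathfrak{k}}
\def\l{\mathfrak{l}}
\def\m{\mathfrak{m}}
\def\t{\mathfrak{t}}
\def\sub{\subseteq}
\def\red{\mathrm{red}}
\def\ev{\mathrm{ev}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Splitting subgroups and Sylow theorems in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Sylow theorem for every affine group scheme of finite type over an algebraically closed field of characteristic $p>0$, and in particular for every finite group scheme: the minimal splitting subgroups form one conjugacy class. For odd $p$ we prove the same for every algebraic supergroup with smooth even part. For group schemes we also determine all splitting subgroups, which extends Nagata's theorem on linear reductivity from groups to homogeneous spaces. The main step is a structure theorem for infinitesimal homogeneous spaces of nonzero volume. No classification of simple Lie algebras or superalgebras is used.
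\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be an affine group scheme or supergroup scheme of finite type over an algebraically closed field $\kk$. Following Serganova and Sherman \cite{SS}, call a closed subgroup $K\sub G$ \emph{splitting} if $G/K$ is affine and the constants form a direct summand of the $G$-module $\kk[G/K]$. Every $G$-module is then a summand of a module induced from $K$, and restriction to $K$ is injective on all $\Ext$ groups. (The proof of this in \cite[\S2]{SS} needs only that $G/K$ is affine.) A minimal splitting subgroup is called a \emph{Sylow subgroup}. For a finite group in characteristic $p$, these are the Sylow $p$-subgroups.

The question behind \cite{SS} is how far Sylow's theory extends beyond finite groups. For complex quasireductive supergroups, Serganova, Sherman and Vaintrob \cite{SSV} have since proved that all Sylow subgroups are conjugate. Here we treat characteristic $p>0$, where the difficulty comes from non-reduced groups. If $G$ is infinitesimal then $G/K$ has a single point, so there are no orbits to count. There is also nothing to conjugate by, so a Sylow theorem has to assert that the intersection of \emph{any} two splitting subgroups is splitting. We show that this is true.

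\subsection{Main theorems}
From now on $\operatorname{char}\kk=p>0$.

\begin{thm}\label{main}
Let $G$ be one of the following:
\begin{enumerate}
\item an affine group scheme of finite type, not necessarily reduced;
\item for $p$ odd, an affine supergroup scheme of finite type whose even part is smooth.
\end{enumerate}
Then $G$ has a Sylow subgroup $P$, and a subgroup $K\sub G$ is splitting if and only if it contains $gPg^{-1}$ for some $g\in G(\kk)$. In particular all Sylow subgroups are conjugate. If $G$ is connected, there is exactly one.
\end{thm}

The subgroup $P$ is not a familiar characteristic subgroup. For infinitesimal $G$ it is unique, yet it can be nontrivial and contain no nontrivial normal subgroup of $G$ (Example \ref{block}). It also need not contain every unipotent subgroup (Example \ref{unip}), so the fixed point principle behind the classical proof is false here.

Our second theorem replaces the condition that the index be prime to $p$. For a group scheme $G$, let $G_{(r)}$ be the $r$th Frobenius kernel. Put $\g^{(r)}=\Lie(G_{(r)}/G_{(r-1)})$, and let $\k^{(r)}\sub\g^{(r)}$ be the Lie algebra of the image of $K_{(r)}$. A \emph{torus} in a restricted Lie algebra is an abelian restricted subalgebra with injective $p$-map.

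\begin{thm}\label{criterion}
A subgroup $K$ of an affine group scheme $G$ of finite type is splitting if and only if the following hold:
\begin{enumerate}
\item the image of $K$ in $\pi_0(G)$ has index prime to $p$;
\item for all $r\geq1$, every element of $\k^{(r)}$ has trace zero on $\g^{(r)}/\k^{(r)}$;
\item for all $r\geq1$, there is a torus $\t\sub\g^{(r)}$ with $\g^{(r)}=\t+\k^{(r)}$.
\end{enumerate}
\end{thm}

\subsection{Connections to earlier work}
For $K=1$, Theorem \ref{criterion} is a form of Nagata's description of linearly reductive groups (\cite{N}, \cite[IV, \S3]{DG}). If moreover $G$ has height one, it is Hochschild's theorem \cite{H1} that $u(\g)$ is semisimple exactly when $\g$ is a torus.

Karagiannis and Symonds \cite{KS} recently developed a transfer for finite group schemes. When the relative modular character is trivial, restriction followed by transfer is a scalar that takes the place of the index, and they relate its nonvanishing to relative projectivity. Theorem \ref{criterion} decides when this scalar is nonzero.

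The definition of a Sylow subgroup is taken from \cite{SSV}, and the interpretation of splitting as nonvanishing of a volume from \cite{SS,SSV}. The proofs in those papers rely on integration over compact forms, which is not available to us.

\subsection{Volumes of infinitesimal homogeneous spaces}
Let $A_m=\kk[t_1,\dots,t_m]/(t_1^p,\dots,t_m^p)$. A subalgebra $\g\sub\Der A_m$ is \emph{transitive} if the subalgebra $\k$ of its elements vanishing at the origin has codimension $m$. We think of a $\g$-invariant functional $\lambda$ on $A_m$ as an integral, and of $\lambda(1)$ as the volume.

\begin{thm}\label{volume}
Let $\g\sub\Der A_m$ be a transitive restricted subalgebra preserving a functional $\lambda$ with $\lambda(1)\neq0$. Then $\g$ contains a torus $\t$ with $\g=\t\oplus\k=\t\oplus[\g,\g]$, and
\[
\k=\{y\in\g\ :\ y^{[p]}\in[\g,\g]\}.
\]
\end{thm}

Thus a restricted Lie algebra has at most one faithful transitive action of nonzero volume. This is where uniqueness in Theorem \ref{main} comes from. A general element of $\t$ acts invertibly on $[\g,\g]$, which links these algebras to the simple Lie algebras with a nonsingular derivation studied in \cite{BKK}.

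\subsection{Flux of a generic vector field}
To prove Theorem \ref{volume} we use the functionals $y\mapsto\lambda(f^{p-1}\,yf)$ on $\g$. They are an analogue of the flux of a volume preserving flow, and their properties come from the identities of Hochschild and Cartier \cite{H2,C}. As in Premet's study of $\Der A_m$ \cite{Pr}, we consider the iterated $p$th powers of a generic element $x$. If these are not transitive, we produce a function $f$ with $xf=0$ and $df(0)\neq0$. The corresponding flux of $x$ vanishes. Its coefficients are $p$th powers, so we can differentiate in $x$, and this gives a contradiction.

\subsection{Summary of sections}
Section 2 collects formal properties of splitting subgroups. Section 3 proves Theorem \ref{volume} and gives examples. Section 4 establishes uniqueness for infinitesimal group schemes and for Frobenius kernels of supergroups. Section 5 deduces Theorems \ref{main} and \ref{criterion}.

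\section{Splitting subgroups}

\subsection{Preliminaries and notation}
By a group we mean an affine group scheme of finite type over $\kk$ or, for odd $p$, an affine supergroup scheme of finite type. Subgroups are closed, and intersections are scheme-theoretic. We write $G_\ev$, $G_\red$ and $G^\circ$ for the even part, the reduced subgroup and the identity component. A finite group $G$ has order $|G|=\dim\kk[G]$ and group algebra $\kk G=\kk[G]^*$. It is infinitesimal if it is connected. A maximal subgroup is always proper.

We use the following standard facts; see \cite{DG,J} for group schemes and \cite{Ma,MT} for supergroups.
\begin{itemize}
\item The Frobenius kernels $G_{(r)}$ are infinitesimal and normal, and $G=G_{(r)}G_\red$ for $r\gg0$. For a supergroup and $r\geq1$, the group $G_{(r)}$ has even part $(G_\ev)_{(r)}$ and the same Lie superalgebra as $G$.
\item Group schemes of height at most one, their subgroups and their modules correspond to restricted Lie algebras, restricted subalgebras and restricted modules.
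\item Subgroups of a supergroup $G$ correspond to pairs $(H,V)$, where $H\sub G_\ev$ is a subgroup and $V\sub\g_{\bar1}$ is an $H$-submodule with $[V,V]\sub\Lie H$. For finite $H$ the order of the subgroup is $2^{\dim V}|H|$.
\item The quotient $G/K$ exists. Its reduced subscheme is $G_\red/(G_\red\cap K)$, and $G/K$ is affine if and only if this subscheme is. If $G$ is finite then $\dim\kk[G/K]=|G|/|K|$.
\end{itemize}

\subsection{Homogeneous spaces and induction}
Suppose that $G/K$ is affine. Let $A=\kk[G/K]$, and let $\m\sub A$ be the ideal of the base point. By faithfully flat descent, $\Ind_K^G$ is an equivalence from $K$-modules to $G$-equivariant $A$-modules, with inverse $E\mapsto E/\m E$. In particular it is exact, and the only $G$-stable ideals of $A$ are $0$ and $A$.

An \emph{integral} on $G/K$ is a $G$-invariant functional $\lambda$ on $A$. It is \emph{normalized} if it is even and $\lambda(1)=1$. So $K$ is splitting exactly when a normalized integral exists.

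\begin{lemma}\label{descent}
Assume that $G/K$ is affine.
\begin{enumerate}
\item If $E$ is an equivariant $A$-module, then $\m E$ contains no nonzero $G$-submodule.
\item If $G$ is finite, there is a one-dimensional $K$-module $\delta$ with $\Hom_G(\Ind_K^GW,\kk)\cong\Hom_K(W,\delta)$, naturally in $W$. In particular the space of integrals has dimension at most one.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $E=\Ind_K^G(E/\m E)$, part (1) is Frobenius reciprocity. For (2), put $\delta=A^*/\m A^*$. Then $A^*=\Ind_K^G\delta$, so $\dim\delta=1$. Now $G$-maps $\Ind_K^GW\to\kk$ are the same as equivariant $A$-linear maps $\Ind_K^GW\to A^*$.
\end{proof}

\subsection{Intermediate and normal subgroups}

\begin{lemma}\label{tower}
Let $K\sub L\sub G$.
\begin{enumerate}
\item If $K$ is splitting in $L$ and $L$ is splitting in $G$, then $K$ is splitting in $G$.
\item If $K$ is splitting in $G$ and $G/L$ is affine, then $L$ is splitting in $G$.
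\item If $G$ is finite and $K$ is splitting in $G$, then $K$ is splitting in $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\kk[G/K]=\Ind_L^G\kk[L/K]\supseteq\kk[G/L]$.

(1) The map $G/K\to G/L$ is affine, since its pullback to $G$ is the projection $G\times L/K\to G$. Induce a normalized integral on $L/K$ and compose with one on $G/L$.

(2) Restrict the integral to $\kk[G/L]$.

(3) By Lemma \ref{descent}(2) for $L\sub G$, the normalized integral corresponds to an $L$-map $\mu:\kk[L/K]\to\delta$. The integral is nonzero on $\Ind_L^G\kk$, so $\mu(1)\neq0$ by naturality. Hence $\delta$ is trivial and a multiple of $\mu$ is a normalized integral.
\end{proof}

\begin{lemma}\label{normal}
Let $N$ be a finite normal subgroup of $G$. If $K$ is splitting in $G$, then $K\cap N$ is splitting in $N$. The converse holds if $G=NK$.
\end{lemma}
\begin{proof}
Put $W=\kk[NK/K]=\kk[N/(N\cap K)]$, and let $I$ be the augmentation ideal of $\kk N$, on which $G$ acts by conjugation.

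Suppose that $K$ is splitting. The map $G/K\to G/NK$ is finite and surjective, so $G/NK$ is affine by Chevalley's theorem, and $\Ind=\Ind_{NK}^G$ is exact. Under the tensor identity $I\otimes\Ind W\cong\Ind(I\otimes W)$, the action map $I\otimes\Ind W\to\Ind W$ is induced from $I\otimes W\to W$. Therefore
\[
I\cdot\kk[G/K]=\Ind(IW).
\]
A normalized integral kills the left side, so $1\notin IW$. This says that $K\cap N$ is splitting in $N$.

Conversely, let $G=NK$ and let $K\cap N$ be splitting in $N$. Then $G/K$ is finite and $\kk[G/K]=W$. The $N$-invariant functionals on $W$ form a line, which is $G$-stable because $N$ is normal. Evaluation at $1$ identifies this line with the trivial $G$-module.
\end{proof}

\section{Volumes of infinitesimal homogeneous spaces}

In this section $G$ is a group scheme of height at most one, $K$ is a subgroup, and $\k\sub\g$ are the Lie algebras. We call $\k$ splitting if $K$ is. By the PBW theorem, $A=\kk[G/K]$ is isomorphic to $A_m$ with $m=\dim\g/\k$. The $A$-module $\Der A$ is free on the $\partial_i=\partial/\partial t_i$, and $y\mapsto y(0)$ identifies $\g/\k$ with the tangent space at the origin. Every transitive restricted subalgebra of $\Der A_m$ arises in this way.

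For a field extension $F/\kk$, a subscript $F$ denotes extension of scalars. Note that $f^p=f(0)^p$ for all $f\in A_F$.

\subsection{The flux}
For any derivation $y$ of a commutative ring of characteristic $p$, Hochschild's identity \cite{H2} reads
\begin{equation}\label{hoch}
f^{p-1}\,y^pf=y^{p-1}(f^{p-1}\,yf)+(yf)^p.
\end{equation}
Here is a short proof. In the universal ring $\mathbb Z[f,yf,y^2f,\dots]$, expand $y^p(f^p)=p\,y^{p-1}(f^{p-1}yf)$ by the Leibniz rule, and group the terms into orbits under cyclic permutation of the $p$ factors. Modulo $p^2$ only $pf^{p-1}y^pf+p!\,(yf)^p$ survives. Now divide by $p$.

Suppose that $\lambda$ is a normalized integral on $G/K$. For $f\in A_F$ and $y\in\g_F$ set
\[
\chi_f(y)=\lambda(f^{p-1}\,yf),
\]
and write $\chi_i=\chi_{t_i}\in\g^*$.

\begin{lemma}\label{flux}
The following hold.
\begin{enumerate}
\item $\chi_i$ vanishes on $[\g,\g]$.
\item $\chi_i(y^{[p]})=(yt_i)(0)^p$ for $y\in\g$. In particular $\chi_1,\dots,\chi_m$ are linearly independent.
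\item $\chi_f=\sum_i(\partial_if)(0)^p\,\chi_i$ for all $f\in A_F$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $f^{p-1}[y,z]f=y(f^{p-1}zf)-z(f^{p-1}yf)$, and $\lambda$ kills both terms. This gives (1). Applying $\lambda$ to \eqref{hoch} gives the formula in (2), because $(yt_i)^p$ is a constant and $\lambda(1)=1$. Independence follows since $y(0)$ can be any tangent vector.

For (3), let $\Phi(a,b)=((a+b)^p-a^p-b^p)/p\in\mathbb Z[a,b]$. Then
\[
(f+h)^{p-1}y(f+h)-f^{p-1}yf-h^{p-1}yh=y\,\Phi(f,h),
\]
so $f\mapsto\chi_f$ is additive. It kills constants, and $\chi_{fh}=f(0)^p\chi_h+h(0)^p\chi_f$. Hence it is $p$-semilinear and kills $\m_F^2$.
\end{proof}

\begin{cor}\label{lower}
Every splitting subalgebra of $\g$ contains $\{y\in\g:y^{[p]}\in[\g,\g]\}$.
\end{cor}
\begin{proof}
Combine parts (1) and (2) of Lemma \ref{flux}.
\end{proof}

\subsection{Powers of a generic element}
Choose a basis $e_1,\dots,e_n$ of $\g$, and put
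\[
F=\kk(s_1,\dots,s_n),\qquad x=\sum_\nu s_\nu e_\nu\in\g_F.
\]
Let $x_i\in\Der_FA_F$ be the image of $x^{[p]^i}$. Let $j\leq m$ be the largest integer such that $x_0(0),\dots,x_{j-1}(0)$ are linearly independent over $F$. The next lemma does not assume that an integral exists.

\begin{lemma}\label{firstintegral}
If $j<m$, there is $f\in A_F$ with $xf=0$ and $df(0)\neq0$.
\end{lemma}
\begin{proof}
Let $E=\bigwedge^{j+1}_A\Der A$, an equivariant $A$-module. Consider the morphism of affine spaces
\[
w:\g\to E,\qquad y\mapsto y\wedge y^p\wedge\dots\wedge y^{p^j},
\]
where $y$ is regarded as a derivation. This morphism is $G$-equivariant. The linear forms on $E$ whose pullback to $\kk[\g]$ is zero therefore form a $G$-submodule of $E^*$. Its annihilator $W\sub E$ is a $G$-submodule, and is the smallest subspace through which $w$ factors.

By the choice of $j$, the composite $\g\to E\to E/\m E$ vanishes at the generic point, hence identically. So $W\sub\m E$, and $W=0$ by Lemma \ref{descent}(1). Thus $x_0\wedge\dots\wedge x_j=0$ in $E_F$. The ring $A_F$ is local, so $x_0,\dots,x_{j-1}$ are part of a basis of $\Der_FA_F$. It follows that
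\[
x_j\in\mathcal D:=A_Fx_0\oplus\dots\oplus A_Fx_{j-1}.
\]
The $x_i$ commute, so $\mathcal D$ is closed under brackets. It is also closed under $p$th powers, by $x_i^p=x_{i+1}$, Jacobson's formula for the $p$th power of a sum, and the identity $(hy)^p=h^py^p+(hy)^{p-1}(h)\,y$ of \cite{H2}.

Renumber the coordinates so that the matrix $(x_it_l)$, with $0\leq i<j$ and $1\leq l\leq j$, is invertible. Then $\mathcal D$ has a basis $D_1,\dots,D_j$ with $D_lt_{l'}=\delta_{ll'}$ for $l,l'\leq j$. An element of $\mathcal D$ which kills $t_1,\dots,t_j$ is zero. Hence $[D_l,D_{l'}]=0$ and $D_l^p=0$. Define
\[
\pi_l=\sum_{a=0}^{p-1}\frac{(-t_l)^a}{a!}D_l^a .
\]
The sum $D_l\pi_l$ telescopes to a multiple of $D_l^p$, so it is zero. For $l'\neq l$ the operator $D_{l'}$ commutes with $\pi_l$. Therefore $f=\pi_1\cdots\pi_jt_m$ is killed by $\mathcal D$, and in particular by $x$. Finally $f\equiv t_m$ modulo $(t_1,\dots,t_j)$, so $df(0)\neq0$.
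\end{proof}

\begin{prop}\label{cyclic}
If $\k$ is splitting, there is $y\in\g$ such that $y,y^{[p]},\dots,y^{[p]^{m-1}}$ map to a basis of $\g/\k$.
\end{prop}
\begin{proof}
The condition on $y$ is open, so it suffices to show that $j=m$. Suppose not. Take $f$ from Lemma \ref{firstintegral} and put $c_i=(\partial_if)(0)\in F$. By Lemma \ref{flux}(3),
\[
0=\chi_f(x)=\sum_{i,\nu}c_i^p\,s_\nu\,\chi_i(e_\nu).
\]
Apply $\partial/\partial s_\nu$, which kills $p$th powers. We get $\sum_ic_i^p\chi_i(e_\nu)=0$ for every $\nu$. The $\chi_i$ are linearly independent, so all $c_i$ vanish. This contradicts $df(0)\neq0$.
\end{proof}

\subsection{Actions of nonzero volume}

\begin{proof}[Proof of Theorem \ref{volume}]
Scale $\lambda$ so that it is normalized. Take $y$ as in Proposition \ref{cyclic}, and let $\t$ be the span of all the $y^{[p]^i}$. This is a transitive abelian restricted subalgebra of $\Der A$.

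By Lemma \ref{descent}(1), applied to the subgroup with Lie algebra $\t$, a derivation which commutes with $\t$ and vanishes at the origin is zero. So the centralizer of $\t$ in $\Der A$ has dimension at most $m$. As $\dim\t\geq m$, we conclude that $\t$ is its own centralizer, that $\dim\t=m$, and that $\g=\t\oplus\k$.

If $z\in\t$ and $z^{[p]}=0$, then $z\in\k$ by Corollary \ref{lower}, so $z=0$. Thus $\t$ is a torus, and it acts semisimply on $\g$. Since it is its own centralizer, $\g=\t\oplus[\t,\g]$. Hence $\dim\g/[\g,\g]\leq m$.

By Lemma \ref{flux}, the $\chi_i$ must therefore form a basis of $(\g/[\g,\g])^*$. This gives $\g=\t\oplus[\g,\g]$. It also shows that $z^{[p]}\in[\g,\g]$ if and only if $\chi_i(z^{[p]})=0$ for all $i$. By Lemma \ref{flux}(2), this means that $z(0)=0$.
\end{proof}

\begin{cor}\label{heightone}
A restricted subalgebra $\k\sub\g$ is splitting if and only if all its elements have trace zero on $\g/\k$ and $\g=\t+\k$ for some torus $\t$.
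\end{cor}
\begin{proof}
On top forms $h\,dt_1\cdots dt_m$, the coefficient of $(t_1\cdots t_m)^{p-1}$ in $h$ is a functional which kills all Lie derivatives. It identifies the equivariant $A$-module of top forms with $A^*$. So the module $\delta$ of Lemma \ref{descent} is $\bigwedge^m(\g/\k)^*$, and a nonzero integral exists exactly when the trace condition holds.

Suppose a torus $\t$ is transitive. Then $A$ is a semisimple $\t$-module whose only invariants are the constants, so a nonzero integral is nonzero on $1$.

Conversely, let $\k$ be splitting and take $y$ as in Proposition \ref{cyclic}. By the preceding proof, the abelian restricted algebra generated by $y$ maps onto a transitive torus in $\Der A$. Its image under a high power of the $p$-map is a torus in $\g$ with the same image in $\Der A$.
\end{proof}

\subsection{Examples}
By Corollary \ref{lower}, the subalgebra $\k$ in Theorem \ref{volume} lies in every splitting subalgebra of $\g$. So it is the Lie algebra of the Sylow subgroup.

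\begin{example}\label{block}
Let $A=\kk[u_1,u_2]/(u_1^p-1,u_2^p-1)$, and let $\lambda$ be the coefficient of $1$ in the basis $u^a$, $a\in\mathbb F_p^2$. Put
\[
h_a=a_2u_1\frac{\partial}{\partial u_1}-a_1u_2\frac{\partial}{\partial u_2},\qquad e_a=u^ah_a .
\]
Then $[e_a,e_b]=(a_2b_1-a_1b_2)e_{a+b}$ and $e_a^p=h_a$. The $e_a$ span a Block algebra \cite{B}. Together with the $h_a$ they span a transitive restricted algebra $\g$ of dimension $p^2+1$ which preserves $\lambda$.

The Sylow subalgebra $\k$ thus has dimension $p^2-1$. It contains no nonzero ideal of $\g$, because the action is faithful. Also $\g$ has no nonzero toral quotient. So the Sylow subgroup cannot be reached by repeatedly passing to kernels of characters.
\end{example}

\begin{example}\label{unip}
Let $p>2$ and $A=A_2$. Put $u=1+t_1^{p-1}t_2$ and $h=1+t_2^{p-2}$. Let $-\lambda(f)$ be the coefficient of $(t_1t_2)^{p-1}$ in $fhu^{-1}$, so that $\lambda(1)=1$. The algebra $\g$ of all derivations preserving $\lambda$ contains $h^{-1}u\partial_1$ and $h^{-1}u\partial_2$, so it is transitive. It also contains $y=u\partial_1$.

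We have $y^p=-t_2y$, and so $y^{p^2}=0$. Since $y(0)\neq0$, the element $y$ generates a unipotent subgroup which is not contained in the Sylow subgroup.
\end{example}

\section{Sylow subgroups of infinitesimal groups}

The goal of this section is the following.

\begin{thm}\label{inf}
Let $G$ be an infinitesimal group scheme, or a Frobenius kernel of a supergroup with smooth even part. Then $G$ has a splitting subgroup $P(G)$ which is contained in all splitting subgroups.
\end{thm}

\subsection{Reduction to maximal subgroups}
Call subgroups $M,M'$ of a finite group $L$ \emph{transversal} if the closed embedding $M/(M\cap M')\to L/M'$ is an isomorphism. This is equivalent to $|M||M'|=|L||M\cap M'|$, so it is symmetric in $M$ and $M'$. It holds whenever $M$ contains a normal subgroup $N$ of $L$ with $NM'=L$.

\begin{lemma}\label{diamond}
Let $G$ be infinitesimal. Assume that for every splitting subgroup $L\sub G$, any two distinct maximal subgroups of $L$ which are splitting in $L$ are transversal. Then $G$ has a smallest splitting subgroup.
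\end{lemma}
\begin{proof}
We show by induction on $|L|$ that each splitting $L\sub G$ has a unique minimal splitting subgroup $P(L)$. Lemma \ref{tower} is used throughout.

We may assume that $L$ has a proper splitting subgroup. Let $K,K'$ be minimal splitting subgroups of $L$, and choose maximal subgroups $M\supseteq K$ and $M'\supseteq K'$. These are splitting, and $K=P(M)$, $K'=P(M')$. If $M=M'$ we are done.

Otherwise $M/(M\cap M')\cong L/M'$ carries a normalized integral. So $M\cap M'$ is splitting in $M$, and likewise in $M'$. Then $P(M\cap M')$ is a minimal splitting subgroup of both, and $K=P(M\cap M')=K'$.
\end{proof}

\subsection{Group schemes}
The first case of Theorem \ref{inf} follows from Lemma \ref{diamond} and the next statement.

\begin{prop}
Let $M\neq M'$ be maximal subgroups of an infinitesimal group scheme $L$. If both are splitting, they are transversal.
\end{prop}
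\begin{proof}
Let $N$ and $N'$ be the kernels of the actions on $L/M$ and $L/M'$. They are the largest normal subgroups of $L$ contained in $M$ and $M'$. If $N\not\sub M'$, then $NM'=L$ and we are done. The same applies if $N'\not\sub M$. In the remaining case $N=N'$, and we derive a contradiction.

Dividing by $N$, we may assume that both actions are faithful. The nontrivial normal subgroup $L_{(1)}$ then lies in neither $M$ nor $M'$. By maximality,
\[
L/M=L_{(1)}/M_{(1)},\qquad L/M'=L_{(1)}/M'_{(1)}.
\]
So $\l=\Lie L$ has two faithful transitive actions with normalized integrals. Theorem \ref{volume} gives
\[
\Lie M=\{y\in\l:y^{[p]}\in[\l,\l]\}=\Lie M',
\]
that is, $M_{(1)}=M'_{(1)}$. The normalizer of this subgroup contains $M$ and $M'$, so it equals $L$. By faithfulness $M_{(1)}=M'_{(1)}=1$. Since $M$ and $M'$ are infinitesimal, both are trivial. This contradicts $M\neq M'$.
\end{proof}

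\subsection{Finiteness}
For supergroups we use a different argument. It shows that the volume, in a family of subgroups, is a section of a negative line bundle. The use of a projective parameter space to prove finiteness is familiar from the theory of compatibly Frobenius split subvarieties.

\begin{prop}\label{finite}
An infinitesimal group or supergroup $G$ has only finitely many splitting subgroups.
\end{prop}
\begin{proof}
First let $K$ be any subgroup such that $A_K=\kk[G/K]$ has a nonzero integral $\lambda$. The radical of the form $\lambda(ab)$ is a proper $G$-stable ideal, hence is zero. So $A_K$ is a local Frobenius algebra. Its socle $\sigma_K$ is a line, and $\lambda$ is nonzero on it. Since $\kk[G]$ is free over $A_K$, the annihilator of $\sigma_K$ in $\kk[G]$ is $\m\,\kk[G]$, which is the ideal of $K$. Thus the line $\sigma_K\sub\kk[G]$ determines $K$.

Subgroups of a fixed order correspond to Hopf subalgebras of $\kk G$ of that dimension, and so form a projective variety. Over this variety the spaces $A_K=\kk[G]^K$ are the kernels of a map of vector bundles. They have constant dimension, so they form a vector bundle. The splitting locus is given by the condition $1\notin IA_K$, where $I$ is the augmentation ideal of $\kk G$. It is therefore constructible.

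Suppose this locus is infinite. Then there is a nonconstant family of subgroups $K_c$ over a smooth connected projective curve $C$, with $K_c$ splitting for all but finitely many $c$. By semicontinuity every $G/K_c$ has a nonzero integral. By Lemma \ref{descent}(2), the integrals form a line bundle $\mathcal I$ on $C$.

The socles are again kernels of a bundle map of constant rank, so they form a line subbundle $\sigma\sub\kk[G]\otimes\mathcal O_C$. It is nonconstant by the first paragraph, so $\deg\sigma<0$. The pairing $\mathcal I\otimes\sigma\to\mathcal O_C$ is an isomorphism, so $\deg\mathcal I>0$. But evaluation at $1$ is a nonzero map $\mathcal I\to\mathcal O_C$, which is impossible.
\end{proof}

\subsection{Frobenius kernels of supergroups}

\begin{proof}[Proof of the second case of Theorem \ref{inf}]
Let $G=\Gamma_{(r)}$ with $\Gamma_\ev$ smooth. The smooth connected group $\Gamma_\ev^\circ$ permutes the finitely many splitting subgroups of $G$, so it normalizes each of them. In particular $G_\ev$ normalizes each of them.

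We check the hypothesis of Lemma \ref{diamond}. Let $L$ be splitting in $G$, and let $M\neq M'$ be maximal subgroups of $L$ which are splitting. Both are splitting in $G$, hence normalized by $L_\ev$.

If $L_\ev\not\sub M$, then $ML_\ev=L$. So $M$ is normal in $L$, and $MM'=L$ gives transversality. The same applies if $L_\ev\not\sub M'$.

Otherwise $M$ and $M'$ correspond to pairs $(L_\ev,V)$ and $(L_\ev,V')$. The pair $(L_\ev,V+V')$ defines a subgroup containing both, so $V+V'=(\Lie L)_{\bar1}$. The intersection $M\cap M'$ corresponds to $(L_\ev,V\cap V')$. Hence $|M||M'|=|L||M\cap M'|$.
\end{proof}

\section{Splitting subgroups of arbitrary groups}

Let $G$ be as in Theorem \ref{main}. Then Theorem \ref{inf} applies to every $G_{(r)}$.

\subsection{Construction of the Sylow subgroup}
Let $P_\infty$ be the smallest subgroup of $G$ containing all the $P(G_{(r)})$. It is connected, since its identity component also contains them. By uniqueness, each $P(G_{(r)})$ is normalized by $G(\kk)$. So $P_\infty$ is normalized by $G(\kk)$, and hence by $G_\red$. Put
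\[
H=P_\infty G_\red,\qquad E=H/P_\infty=G_\red/(G_\red\cap P_\infty).
\]
Then $E$ is a smooth, purely even group, and $\pi_0(E)=\pi_0(G)$.

\begin{lemma}\label{torus}
The subgroup $H$ is splitting in $G$, and $E^\circ$ is a torus.
\end{lemma}
\begin{proof}
For large $r$ we have $G=G_{(r)}H$, and $H\cap G_{(r)}$ contains $P(G_{(r)})$. So $H$ is splitting by Lemmas \ref{tower}(2) and \ref{normal}.

If $E^\circ$ is not a torus, it contains a copy of $\mathbb G_a$, and so a copy of $\alpha_p$. Let $Q$ be the preimage of this $\alpha_p$ in $G_\red$. For large $r$ we have $Q=Q_{(r)}Q_\red$, so $Q_{(r)}$ maps onto $\alpha_p$. The group $R=P_\infty\cap G_{(r)}$ is splitting in $G_{(r)}$, and hence in $RQ_{(r)}$ by Lemma \ref{tower}(3). But $RQ_{(r)}/R\cong\alpha_p$, which has no normalized integral because $1=\partial t/\partial t$.
\end{proof}

We need the classical Sylow theorem in the following form.

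\begin{lemma}\label{classical}
Let $E$ be a smooth affine group whose identity component is a torus $T$. There are finite $p$-subgroups $S\sub E(\kk)$ which map onto a Sylow $p$-subgroup of $\pi_0(E)$. They are all conjugate, and they are splitting in $E$.
\end{lemma}
\begin{proof}
The group $T(\kk)$ is uniquely $p$-divisible. So such an $S$ meets $T$ trivially, and $H^i(S_0,T(\kk))=0$ for $i>0$ and every $p$-subgroup $S_0\sub\pi_0(E)$. Existence follows from the case $i=2$. Conjugacy follows from the case $i=1$ and Sylow's theorem for $\pi_0(E)$.

The subgroup $TS$ has finite index prime to $p$, so it is splitting in $E$. On $\kk[TS/S]=\kk[T]$, the coefficient of the trivial character is a normalized integral. Now apply Lemma \ref{tower}(1).
\end{proof}

Fix such a subgroup $S$ of $E=H/P_\infty$, and let $P$ be its preimage in $H$. Since $H/P=E/S$, the subgroup $P$ is splitting in $H$, and therefore in $G$.

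\subsection{Proofs of the main theorems}

\begin{prop}\label{equiv}
For a subgroup $K\sub G$, the following are equivalent:
\begin{enumerate}
\item $K$ is splitting;
\item $K\cap G_{(r)}$ is splitting in $G_{(r)}$ for all $r$, and the image of $K$ in $\pi_0(G)$ has index prime to $p$;
\item $K$ contains a $G(\kk)$-conjugate of $P$.
\end{enumerate}
\end{prop}
\begin{proof}
(1)$\Rightarrow$(2). The first assertion is Lemma \ref{normal}. By Lemma \ref{tower}(2), the finite set $G/KG^\circ$ carries a normalized integral. Such an integral is a multiple of the sum over the points, so their number is prime to $p$.

(2)$\Rightarrow$(3). By Theorem \ref{inf}, $K$ contains every $P(G_{(r)})$, and so contains $P_\infty$. Let $E'$ be the image of $K_\red$ in $E$. It is smooth, and its identity component is a torus. Choose $S'\sub E'(\kk)$ by Lemma \ref{classical}. The image of $S'$ in $\pi_0(E)$ is a Sylow $p$-subgroup of the image of $K$, hence of $\pi_0(E)$. So $S'$ is conjugate to $S$ in $E(\kk)$. As $G(\kk)\to E(\kk)$ is onto, the preimage of $S'$ in $H$ is a $G(\kk)$-conjugate of $P$. It lies in $P_\infty K_\red\sub K$.

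(3)$\Rightarrow$(1). Since $K\supseteq P_\infty$, the scheme $G_\red/(G_\red\cap K)$ is a homogeneous space for $E$. Its components are isomorphic to tori, so $G/K$ is affine. Apply Lemma \ref{tower}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
All conjugates of $P$ contain $P_\infty$ with index $|S|$, so none of them properly contains another. By Proposition \ref{equiv}, they are exactly the minimal splitting subgroups, and a subgroup is splitting exactly when it contains one of them. If $G$ is connected, then $S=1$ and $P=P_\infty$ is normalized by $G(\kk)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
For $r\geq1$ put $L=K_{(r)}G_{(r-1)}$. By Lemma \ref{tower}, $K_{(r)}$ is splitting in $G_{(r)}$ if and only if $K_{(r)}$ is splitting in $L$ and $L$ is splitting in $G_{(r)}$.

By Lemma \ref{normal}, the first of these conditions says that $K_{(r-1)}$ is splitting in $G_{(r-1)}$. The second says that $\k^{(r)}$ is splitting in $\g^{(r)}$. By induction, all $K_{(r)}\sub G_{(r)}$ are splitting if and only if all $\k^{(r)}\sub\g^{(r)}$ are. The theorem now follows from Proposition \ref{equiv} and Corollary \ref{heightone}.
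\end{proof}

\begin{cor}
The Sylow subgroups of a finite group scheme $G$ are the groups $P(G^\circ)\rtimes S$, where $S$ runs over the Sylow $p$-subgroups of $G(\kk)$. Their number is congruent to $1$ modulo $p$.
\end{cor}
\begin{proof}
Here $G_{(r)}=G^\circ$ for large $r$, and $P(G_{(r)})\sub P(G^\circ)$ for all $r$ by Lemma \ref{normal}. So $P_\infty=P(G^\circ)$ and $E=G(\kk)$.
\end{proof}

\begin{remark}
Theorem \ref{main} is false in characteristic zero. In $G=SL_2\times\mathbb G_a$, let $K$ be the graph of any homomorphism $\mathbb G_a\to SL_2$. Then $G/K\cong SL_2$, and the Haar integral shows that $K$ is splitting. It is minimal, since the trivial subgroup is not splitting. The graphs of the trivial homomorphism and of a nontrivial one are not conjugate.
\end{remark}

\begin{remark}
We do not prove Theorem \ref{main} for supergroups which have a nonzero odd part and a non-reduced even part. Proposition \ref{finite} does apply to their Frobenius kernels. The only missing ingredient is the transversality hypothesis of Lemma \ref{diamond}.
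\end{remark}

\end{document}
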